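\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\epsi}{\varepsilon}
\newcommand{\cl}{\overline{\Omega}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\subjclass[2020]{Primary 35K08, 35J25; Secondary 31B25, 60J60}
\keywords{Oblique derivative problem, Lipschitz domains, heat kernel, harmonic measure, reflected diffusions.}

\title[Heat kernel for oblique derivative problem]{On two-sided heat kernel estimates for the oblique derivative problem in Lipschitz domains}
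\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two-sided heat kernel estimates for non-divergence form operators with an oblique derivative boundary condition in an arbitrary bounded Lipschitz domain of $\bR^d$, $d\ge2$. The kernel is bounded above and below by Gaussians times an explicit boundary factor. This factor is given by the harmonic measure of the Dirichlet problem and does not depend on the oblique field. The leading coefficients and the field are Dini continuous, and no weaker modulus of continuity of the field suffices. As an application, we obtain sharp bounds for the Green function and a criterion for the reflected diffusion to hit a boundary point.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the heat kernel $p(t,x,y)$ of the problem
\begin{equation}\label{problem}
\begin{cases}
u_t=Lu:=a_{ij}D_{ij}u+a_iD_iu &\text{in }(0,\infty)\times\Omega,\\
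b\cdot Du=0 &\text{on }(0,\infty)\times\p\Omega,
\end{cases}
\end{equation}
where $\Omega\subset\bR^d$ is a bounded Lipschitz domain and $b$ is an oblique vector field. It is the transition density of the diffusion generated by $L$ and reflected in the direction $b$. Our goal is to bound it above and below, for $t\le 1$, by expressions of the form
$$
c_1\,\frac{W(y,0)}{W(y,\sqrt t)}\;t^{-d/2}e^{-c_2|x-y|^2/t}.
$$
Here $W(y,r)$ is the mean density of the harmonic measure near $y$ at the scale $\max\{r,\operatorname{dist}(y,\p\Omega)\}$.

For the two variational boundary conditions the corresponding question is well understood. The Neumann heat kernel of the Laplacian in a Lipschitz domain satisfies Gaussian bounds with no boundary factor; see Bass and Hsu \cite{BH} and Gyrya and Saloff-Coste \cite{GS}. Sharp bounds for the Dirichlet Green function and heat kernel were found by Bogdan \cite{Bo} and Varopoulos \cite{Va}.

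For the oblique derivative problem in smooth domains, the kernel can be constructed and estimated by the parametrix method; see, e.g., \cite{GaSo}. In Lipschitz domains there is a good theory of solvability and regularity, due to Lieberman \cite{L87,L01,L02} and Pipher \cite{Pi} among others. These results describe $p(t,x,y)$ as a function of $x$. In the variable $y$ the kernel solves the adjoint problem, whose boundary condition contains the surface divergence of the tangential part of $b/(b\cdot n)$. On a Lipschitz boundary this is only a distribution, even if $b$ is constant.

Precise information in $y$ has been available in special geometries. For Brownian motion in a planar wedge, the hitting of the vertex and the invariant measure were determined by Varadhan and Williams \cite{VW} and Williams \cite{Wi}. In simply connected planar domains, conformal mapping gives a formula for the stationary density; see Harrison, Landau, and Shepp \cite{HLS}, and Burdzy, Chen, Marshall, and Ramanan \cite{BCMR}. The latter paper proposes the stationary density as a way to approach non-smooth domains in higher dimensions, and leaves that case open. In higher dimensions, the closest result known to us is by Kozlov and Nazarov \cite{KN}. They prove upper bounds for the kernel in a wedge, with an arbitrarily small loss in the exponents, when $b$ is constant and $a_{ij}$ depend only on $t$. To our knowledge, two-sided bounds in a general Lipschitz domain were not known for $d\ge3$, either for the kernel or for the stationary density, even when $L=\Delta$ and $b$ is smooth.

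We prove such bounds in every dimension, with no restriction on the Lipschitz constant. The main step is to show that the boundary measure of the stationary reflected diffusion is comparable to the harmonic measure. A formal computation explains why the Dirichlet problem appears. Let $L=\Delta$ and $b=e_d$ above a Lipschitz graph, and let $G>0$ be harmonic and vanish on the graph. If $D_du=0$ on the graph, then
$$
\int D_dG\,\Delta u\,dx=-\int G\,\Delta D_du\,dx=0,
$$
so $D_dG$ should be an invariant density. For variable coefficients we argue in the opposite direction. We integrate the unknown invariant measure along the direction $b(z)$ of one boundary point $z$, and show that the result is an approximate adjoint solution of the Dirichlet problem. The errors are summable over dyadic scales under the Dini condition. Integration along the oblique direction was used to construct extensions by Safonov \cite{Sa} and by Dong and Li \cite{DL}, and to represent the kernel in \cite{KN}.

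The paper is organized as follows. Section \ref{sec2} contains the main results, Theorems \ref{main} and \ref{measureThm}, and examples. In Section \ref{sec3} we fix coordinates and construct the semigroup. In Section \ref{sec4} we bound the kernel in terms of the invariant measure. That measure is identified in Section \ref{sec5}, which completes the proofs. Section \ref{sec6} treats the Green function. The elliptic solvability result that we need is proved in the appendix.

\section{Notation and Main Result}\label{sec2}
Throughout, $d\ge2$ and $\Omega\subset\bR^d$ is a bounded connected open set. We write $x=(x',x_d)$ and
$$
\delta(x)=\operatorname{dist}(x,\p\Omega),\qquad \Omega_r(x)=\cl\cap B_r(x),\qquad \Delta_r(z)=\p\Omega\cap B_r(z).
$$
Note that $\Omega_r(x)$ includes boundary points. The center is omitted when it is the origin.

\begin{definition}[Oblique field]\label{oblique}
Let $K\ge1$ and $R_0\in(0,1]$. A unit vector field $b$ on $\p\Omega$ is \emph{oblique} if for every $z\in\p\Omega$ there are orthonormal coordinates centered at $z$ with $e_d=b(z)$, and a $K$-Lipschitz function $\psi$ on $\bR^{d-1}$, such that
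$$
\Omega\cap B_{R_0}=\{x\in B_{R_0}:x_d>\psi(x')\}.
$$
\end{definition}
For a continuous field on a Lipschitz domain, this is the usual requirement that $b\cdot n$ have a positive lower bound a.e., where $n$ is the inward unit normal.

The following conditions are assumed in all statements. The field $b$ is oblique, the coefficients $a_{ij},a_i$ are continuous on $\cl$, and
\begin{gather}
a_{ij}=a_{ji},\qquad \nu|\xi|^2\le a_{ij}\xi_i\xi_j\le\nu^{-1}|\xi|^2,\qquad |a_i|\le K,\label{ell}\\
|a_{ij}(x)-a_{ij}(y)|\le\varrho(|x-y|),\quad |b(x)-b(y)|\le\varrho(|x-y|),\quad \int_0^1\frac{\varrho(s)}s\,ds<\infty.\label{dini}
\end{gather}
Here $\varrho$ is concave and nondecreasing. By enlarging it, we assume $\varrho(s)\ge\sqrt s$. We set
$$
L_0=a_{ij}D_{ij},\qquad [g]_\varrho=\sup_{x\ne y}\frac{|g(x)-g(y)|}{\varrho(|x-y|)}.
$$
The letters $N$ and $c$ stand for large and small positive constants that depend only on $d,\nu,K,R_0,\diam\Omega$, and $\varrho$. We write $X\approx Y$ if $cY\le X\le NY$. The radius $\bar r\le 1/4$ is a sufficiently small constant of the same kind.

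\begin{proposition}\label{solv}
Let $\lambda>0$, $f\in C(\cl)$, and let $g$ be a function on $\p\Omega$ with $[g]_\varrho<\infty$. Then there is a unique $u\in C^1(\cl)\cap W^2_{2d,\mathrm{loc}}(\Omega)$ such that
$$
\lambda u-Lu=f\ \text{ in }\Omega,\qquad b\cdot Du=g\ \text{ on }\p\Omega.
$$
\end{proposition}
Results of this type are due to Lieberman \cite{L87,L02}. A proof under our hypotheses is included in the appendix. As shown in Section \ref{sec3}, it follows that $L$ with the domain
$$
\mathcal D=\{u\in C^1(\cl)\cap W^2_{2d,\mathrm{loc}}(\Omega):\ Lu\in C(\cl),\ b\cdot Du=0\text{ on }\p\Omega\}
$$
generates a Feller semigroup $P_t$ on $C(\cl)$ with $P_t1=1$. This is the solution operator of \eqref{problem}.

Let $x_0$ be a point where $\delta$ is largest, and let $\omega$ be the $L_0$-harmonic measure of $\Omega$ with pole $x_0$. Thus $v(x_0)=\int v\,d\omega$ for every solution $v\in C(\cl)$ of $L_0v=0$. For $y\in\Omega$ and $r\ge0$ define
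$$
W(y,r)=\frac{\omega(\p\Omega\cap B_{2s}(y))}{s^{d-1}},\qquad s=\max\{r,\delta(y)\}.
$$
This function depends neither on $b$ nor on $a_i$.

\begin{theorem}[Heat kernel estimate]\label{main}
For $t>0$ and $x\in\cl$ there is a density $p(t,x,\cdot)$ such that $P_tf(x)=\int_\Omega p(t,x,y)f(y)\,dy$. If $t\le1$, then for a.e.\ $y\in\Omega$,
\begin{equation}\label{mainest}
\frac{c}{t^{d/2}}\,\frac{W(y,0)}{W(y,\sqrt t)}\,e^{-N|x-y|^2/t}\le p(t,x,y)\le\frac{N}{t^{d/2}}\,\frac{W(y,0)}{W(y,\sqrt t)}\,e^{-c|x-y|^2/t}.
\end{equation}
If $t\ge1$, then $p(t,x,y)\approx W(y,0)$ for a.e.\ $y\in\Omega$.
\end{theorem}

Since $\cl$ is compact, $P_t$ has an invariant probability measure $\mu$. Let $Sg$ be the solution of $u-Lu=0$, $b\cdot Du=-g$. The \emph{boundary measure} $\mu_b$ on $\p\Omega$ is defined by
\begin{equation}\label{defmub}
\int g\,d\mu_b=\int Sg\,d\mu\qquad\text{whenever }[g]_\varrho<\infty.
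\end{equation}
It is the analytic counterpart of the stationary mean of the boundary local time.

\begin{theorem}[Invariant measure]\label{measureThm}
The measure $\mu$ is unique, $\mu(\p\Omega)=0$, and $\mu$ has a continuous density $m$ in $\Omega$. Moreover,
$$
c\,\omega\le\mu_b\le N\omega,\qquad m(y)\approx W(y,0)\quad\text{for all }y\in\Omega.
$$
\end{theorem}

\begin{remark}
If $L_0=\Delta$ and $G$ is the Dirichlet Green function, then $W(y,0)\approx G(x_0,y)/\delta(y)$ near $\p\Omega$ by Dahlberg's estimate \cite{Da}. Suppose that near $z$ the domain is a cone whose positive harmonic function has degree $\gamma$. Then $m(y)\approx|y-z|^{\gamma-1}$ as $y\to z$ nontangentially. So $m$ is unbounded at a reentrant corner, whereas normally reflected Brownian motion has a constant stationary density.

In general, taking $t=1$ in \eqref{mainest} shows that two-sided Gaussian bounds without a boundary factor force $W(\cdot,0)\approx1$. Hence they hold if and only if $\omega$ is comparable to the surface measure. This fails in some $C^1$ domains.
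\end{remark}

\begin{remark}
The following example shows that the Dini condition on $b$ is sharp. Let $L=\Delta$ in the unit disc, with polar coordinates $(r,\phi)$. Let $b=-(\cos\theta\,e_r+\sin\theta\,e_\phi)$, where $\theta(\phi)$ is odd, periodic, and Lipschitz, and $|\theta|\le\pi/4$. Take the holomorphic function $H$ with $H(0)=0$ and $\operatorname{Im}H=\theta$ on the circle. Green's formula gives
$$
\int_{B_1}\Delta u\,\operatorname{Re}e^H\,dx=\int_0^{2\pi}|e^H|(u_r\cos\theta+u_\phi\sin\theta)\,d\phi=0,\qquad u\in\mathcal D.
$$
Thus $m=\pi^{-1}\operatorname{Re}e^H$, which is the formula in \cite{BCMR}. At the boundary point $1$,
$$
m(1)=\frac1\pi\exp\Big(\frac1\pi\int_0^\pi\theta(\phi)\cot\frac\phi2\,d\phi\Big).
$$
Let $\varrho$ be any concave modulus of continuity that is not Dini. For a small fixed $\epsi>0$, put
$$
\theta_k(\phi)=\pm\epsi\big(\varrho(\min\{\phi,\pi-\phi\})-\varrho(1/k)\big)_+,\qquad 0\le\phi\le\pi.
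$$
The corresponding fields are uniformly oblique, and a fixed multiple of $\varrho$ is a modulus of continuity for all of them. However, $m_k(1)$ tends to $\infty$ or to $0$, according to the sign, while $W(\cdot,0)\approx1$.
\end{remark}

\section{Adapted Coordinates and the Semigroup}\label{sec3}
When a point $z\in\p\Omega$ is fixed, we use the coordinates of Definition \ref{oblique} and write
$$
e=e_d=b(z),\qquad A_s=se,\qquad \kappa=1/(8K).
$$
For $s\le R_0/2$, the ball $B_{4\kappa s}(A_s)$ lies in $\Omega$ and $B_{4\kappa s}(-A_s)$ lies outside $\Omega$. In $\Omega_{R_0}$ we have $x_d\ge-K|x'|$, and near the origin $\delta(x)\approx x_d-\psi(x')$. Consequently, if $x\in\Omega_{R_0}$, $s>0$, and $y=x+se\in B_{4\bar r}$, then
\begin{equation}\label{geom}
y\in\Omega,\qquad |x|+s\le N|y|,\qquad \delta(x)+s\le N\delta(y).
\end{equation}

Our barriers are built from the following function.
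\begin{lemma}\label{rho}
For $0<\epsi\le R_0/2$ there is $\rho_\epsi\in C^\infty(\bR^d)$ such that
$$
0\le\rho_\epsi\le N\epsi,\qquad |D\rho_\epsi|+\epsi|D^2\rho_\epsi|\le N,
$$
and $b(z)\cdot D\rho_\epsi(x)\ge1$ whenever $z\in\p\Omega$ and $|x-z|\le\epsi/4$.
\end{lemma}
\begin{proof}
Let $\eta_\epsi$ be a standard mollifier that is positive exactly in $B_\epsi$. Then
\begin{equation}\label{moll}
D(\eta_\epsi*1_\Omega)(x)=\int_{\p\Omega}\eta_\epsi(x-y)\,n(y)\,d\sigma(y).
\end{equation}
For $x,z$ as stated, only $y\in\Delta_{R_0}(z)$ contribute, and there $b(z)\cdot n(y)\ge(1+K^2)^{-1/2}$. Also $\eta_\epsi(x-y)\ge c\epsi^{-d}$ on $\Delta_{\epsi/4}(z)$. Hence we can take $\rho_\epsi=N\epsi\,\eta_\epsi*1_\Omega$.
\end{proof}

\begin{lemma}\label{mp}
Let $v\in C^1(\cl)\cap W^2_{2d,\mathrm{loc}}(\Omega)$ with $Lv$ continuous. Suppose that $\lambda v-Lv\le F$ in $\Omega$ and $b\cdot Dv\ge-G$ on $\p\Omega$, where $\lambda>0$ and $F,G\ge0$ are constants. Then for $0<\epsi\le R_0/2$,
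$$
v\le F/\lambda+N\big(\epsi+(\lambda\epsi)^{-1}\big)G.
$$
\end{lemma}
\begin{proof}
Take $G'>G$ and put $\varphi=F/\lambda+G'(N\epsi-\rho_\epsi+N(\lambda\epsi)^{-1})$. Then $(\lambda-L)(v-\varphi)\le0$ and $b\cdot D(v-\varphi)>0$. The second inequality excludes a maximum of $v-\varphi$ on $\p\Omega$. The first excludes a positive interior maximum, by Bony's maximum principle. Let $G'\downarrow G$.
\end{proof}

By Proposition \ref{solv} and Lemma \ref{mp}, $R_\lambda=(\lambda-L)^{-1}:C(\cl)\to\mathcal D$ is a positive operator with $\lambda R_\lambda1=1$. For $\varphi\in C^\infty(\bR^d)$, the function $v=\lambda R_\lambda\varphi-\varphi$ solves $\lambda v-Lv=L\varphi$, $b\cdot Dv=-b\cdot D\varphi$. Lemma \ref{mp} with $\epsi=\lambda^{-1/2}$ shows that $v\to0$ uniformly as $\lambda\to\infty$. So $\mathcal D$ is dense, and the Hille--Yosida theorem gives $P_t$.

The operator $S$ is also positive, so \eqref{defmub} defines a finite nonnegative measure. If $\varphi$ is $C^2$ near $\cl$, uniqueness gives $\varphi=R_1(\varphi-L\varphi)-S(b\cdot D\varphi)$. We integrate against $\mu$ and use $\int R_1f\,d\mu=\int f\,d\mu$ to get
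\begin{equation}\label{bar}
\int_{\cl}L\varphi\,d\mu+\int_{\p\Omega}b\cdot D\varphi\,d\mu_b=0.
\end{equation}
This is known as the basic adjoint relation; see \cite{KR}.

We also need a local notion of solution. Let $u$ be continuous on $(t_1,t_2]\times U$, where $U$ is relatively open in $\cl$. We call $u$ a \emph{solution} if $u$ and $-u$ both have the following property. Whenever $\varphi$ is smooth and $u-\varphi$ has a local maximum at $(t,x)$ among times not exceeding $t$, either $\varphi_t-L\varphi\le0$ at $(t,x)$, or $x\in\p\Omega$ and $b\cdot D\varphi\ge0$ at $(t,x)$. This is the usual viscosity formulation. It is preserved by locally uniform limits, and it yields comparison with smooth barriers that satisfy strict inequalities.

For $f\in\mathcal D$, the function $u=P_tf$ is $C^1$ in $t$ with values in $\mathcal D$, so it is a solution by Bony's maximum principle. By density, the same holds for all $f\in C(\cl)$. If we set $u=0$ for $t\le0$, we obtain a solution in $\bR\times(\cl\setminus\supp f)$.

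\section{Harnack Inequality and Gaussian Bounds}\label{sec4}
Here we estimate the kernel in terms of $\mu$. In the whole space, bounds of this form are due to Escauriaza \cite{Es}. Harnack inequalities for oblique derivative problems in Lipschitz domains go back to Lieberman \cite{L01}. We give a short proof of the version that we use. Write $Q_r(t,x)=(t-r^2,t]\times\Omega_r(x)$.

\begin{lemma}\label{layer}
There is a constant $\theta>0$ with the following property. If $r\le\bar r$ and $u\ge0$ is a solution in $Q=Q_r(s,y)$ that is continuous on $\overline Q$, then
$$
u(s,y)\ge c\,I,\qquad I:=\inf\{u(t,x):(t,x)\in\overline Q,\ \delta(x)\ge\theta r\}.
$$
\end{lemma}
\begin{proof}
We may assume that $\delta(y)<\theta r$ and $I>0$. Put $\epsi=4\theta r$ and $\xi=\exp(N_1\rho_\epsi/\epsi)$. Since $|D\rho_\epsi|\ge1$ where $\delta\le\theta r$, we can fix $N_1$, independently of $\theta$, so that
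$$
1\le\xi\le N_2,\qquad L\xi\ge\epsi^{-2}\ \text{ where }\delta\le\theta r,\qquad b\cdot D\xi\ge\epsi^{-1}\ \text{ on }\p\Omega.
$$
Let $v(t,x)=\xi(x)-N_2r^{-2}(|x-y|^2+s-t)$. For small $\theta$ we have $v_t-Lv<0$ in $Q\cap\{\delta<\theta r\}$ and $b\cdot Dv>0$ at its points on $\p\Omega$. Moreover $v\le N_2$, and $v\le0$ if $|x-y|=r$ or $t=s-r^2$. By comparison, $u\ge Iv/N_2$ in $Q\cap\{\delta<\theta r\}$. Finally, $v(s,y)\ge1$.
\end{proof}

The interior Krylov--Safonov inequality (see \cite{KS,Wa}), applied along Harnack chains, gives the following standard fact. There is $\Lambda=\Lambda(K)\ge3$ such that, if $r\le\bar r$ and $u\ge0$ is a solution in $Q_{\Lambda r}(t,x)$, then
\begin{equation}\label{chain}
u(s,y)\le N\big(1+r/\delta(y)\big)^\gamma u(s',y')
\end{equation}
whenever $y,y'\in\Omega\cap B_{3r}(x)$, $\delta(y')\ge\theta r$, and $t-5r^2\le s\le s'-r^2\le t-r^2$. Here $\gamma>0$ is a constant. We take $\theta$ so small that every $\Omega_r(x)$ with $x\in\cl$ and $r\le\bar r$ contains a point with $\delta\ge\theta r$.

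\begin{proposition}\label{harnack}
If $x\in\cl$, $r\le\bar r$, and $u\ge0$ is a solution in $Q_{\Lambda r}(t,x)$, then
$$
u(t-4r^2,x)\le N\inf_{Q_r(t,x)}u.
$$
\end{proposition}
\begin{proof}
Choose $A\in\Omega_r(x)$ with $\delta(A)\ge\theta r$, and put $H=u(t-3r^2,A)$. By \eqref{chain} and Lemma \ref{layer},
\begin{equation}\label{lower}
\inf_{Q_r(t,x)}u\ge cH.
\end{equation}
Applying this to $v-\inf v$ and $\sup v-v$ shows that every bounded solution $v$ satisfies
\begin{equation}\label{osc}
\osc_{Q_\ell}v\le(1-c)\osc_{Q_{\Lambda\ell}}v,\qquad \ell\le\bar r,
\end{equation}
for cylinders with a common vertex.

It remains to show that $u(t-4r^2,x)\le NH$. We use the iteration from the proof of the Carleson estimate \cite{CFMS}. After adding a small constant to $u$ we may assume $H>0$. By \eqref{chain}, we can normalize $u$ so that $H\approx1$ and $u\le(1+r/\delta)^\gamma$ in $Q'=Q_r(t-4r^2,x)$.

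Suppose that $X\in Q'$ and $u(X)=U$ is large. Put $\ell=2\theta^{-1}(2/U)^{1/\gamma}r$, and fix $j$ with $(1-c)^j\le1/5$. Assume that $Q_{\Lambda^j\ell}(X)\subset Q'$. The cylinder $Q_\ell(X)$ contains a point with $\delta\ge\theta\ell$, and there $u\le U/2$. By \eqref{osc}, the oscillation of $u$ over $Q_{\Lambda^j\ell}(X)$ is at least $5U/2$. Hence this cylinder contains a point where $u\ge2U$.

If $u(t-4r^2,x)$ exceeds a large constant, we can repeat this step indefinitely starting from $X=(t-4r^2,x)$, because the radii add up to less than $r/2$. Then $u$ is unbounded on a compact subset of $Q'$, which is impossible.
\end{proof}

Let $f\ge0$ and $t\le1$. Any $x,y\in\cl$ are joined by a curve in $\cl$ of length at most $N|x-y|$. We apply Proposition \ref{harnack} $k$ times along it, with $4r^2=t/k$ and $k$ equal to the integer part of $N(1+|x-y|^2/t)$. This gives
\begin{equation}\label{global}
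P_tf(x)\le Ne^{N|x-y|^2/t}P_{2t}f(y).
\end{equation}

\begin{lemma}\label{tail}
Let $R\le1+\diam\Omega$. Let $u\le1$ be a solution in $(0,t]\times\Omega_R(x)$, continuous on the closure, with $u(0,\cdot)\le0$. Then $u(t,x)\le Ne^{-cR^2/t}$.
\end{lemma}
\begin{proof}
For $\epsi\le R_0/2$, put $\Phi(y)=(\epsi^2+|y-x|^2)^{1/2}-2\rho_\epsi(y)$. Then $b\cdot D\Phi\le-1$ and $|D\Phi|+\epsi|D^2\Phi|\le N$. For $N_1$ large, the function
$$
\exp\big((\Phi(y)-R)/\epsi+N_1+N_1s/\epsi^2\big)
$$
of $(s,y)$ is a strict supersolution and is at least $1$ where $|y-x|=R$. Hence $u(t,x)\le N\exp(-R/\epsi+N_1t/\epsi^2)$. Choose $\epsi=2N_1t/R$. If this exceeds $R_0/2$, then $R^2/t\le N$ and there is nothing to prove.
\end{proof}

\begin{proposition}\label{gauss}
The invariant probability measure $\mu$ is unique. For $x\in\cl$ and $r>0$,
\begin{equation}\label{doubling}
\mu(B_{2r}(x))\le N\mu(B_r(x)).
\end{equation}
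Moreover, $P_tf(x)=\int q(t,x,y)f(y)\,d\mu(y)$, where for $t\le1$ and $\mu$-a.e.\ $y$,
\begin{equation}\label{q}
\frac{c\,e^{-N|x-y|^2/t}}{\mu(B_{\sqrt t}(y))}\le q(t,x,y)\le\frac{Ne^{-c|x-y|^2/t}}{\mu(B_{\sqrt t}(y))}.
\end{equation}
For $t\ge1$ we have $q\approx1$.
\end{proposition}
\begin{proof}
\emph{Doubling.} Let $r\le1$, and let $\varphi$ be continuous with $1_{B_{r/2}(x)}\le\varphi\le1_{B_r(x)}$. Lemma \ref{tail}, applied to $1-P_t\varphi$, gives $P_t\varphi(x)\ge1/2$ for $t=cr^2$. By invariance and \eqref{global}, for every $R>0$,
$$
\mu(B_r(x))\ge\int P_{2t}\varphi\,d\mu\ge ce^{-NR^2/r^2}\mu(B_R(x)).
$$
This gives \eqref{doubling} for $r\le1$, and also $\mu(B_1(x))\ge c$. So \eqref{doubling} holds for all $r$.

\emph{Upper bound.} From now on $f\ge0$ is continuous, $\int f\,d\mu=1$, and $t\le1$. Integrating \eqref{global} over $y\in B_{\sqrt t}(x)$ against $\mu$, we find
\begin{equation}\label{diag}
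P_tf(x)\le N/\mu(B_{\sqrt t}(x)).
\end{equation}
Thus $q$ exists, and the upper bound holds when $|x-y|\le N\sqrt t$.

Now let $R=|x-y|$ and $\ell=cR$, with $c$ so small that $\ell\le\bar r$ and $\Lambda\ell\le R/4$. We may assume $t\le\ell^2$. Suppose that $\supp f\subset B_{R/4}(y)$, and extend $u(s,\cdot)=P_sf$ by zero to $s\le0$. For $s\in[0,t]$ and $\tilde x\in\Omega_{R/4}(x)$, Proposition \ref{harnack}, \eqref{diag}, and \eqref{doubling} give
$$
u(s,\tilde x)\le Nu(s+4\ell^2,\tilde x)\le N/\mu(B_R(y)).
$$
Lemma \ref{tail} then yields $P_tf(x)\le Ne^{-cR^2/t}/\mu(B_R(y))$. For $\tilde y\in\Omega_{R/4}(y)$ we have $|x-\tilde y|\approx R$ and $B_{\sqrt t}(\tilde y)\subset B_R(y)$. Since $f$ is arbitrary, the upper bound follows.

\emph{Lower bound.} Suppose that $\supp f\subset B_{\sqrt t}(y)$. By the upper bound and \eqref{doubling}, the integral of $P_tf$ against $\mu$ outside $B_{N_1\sqrt t}(y)$ is at most $1/2$ if $N_1$ is large. The total integral is $1$. So $P_tf(\tilde x)\ge c/\mu(B_{\sqrt t}(y))$ at some $\tilde x\in\Omega_{N_1\sqrt t}(y)$. By \eqref{global},
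$$
P_{2t}f(x)\ge ce^{-N|x-y|^2/t}/\mu(B_{\sqrt t}(y)).
$$
Replacing $t$ by $t/2$ and using \eqref{doubling}, we obtain the lower bound.

In particular $q(1,\cdot,\cdot)\approx1$, and the semigroup property gives $q\approx1$ for $t\ge1$. This is Doeblin's condition, so $\mu$ is unique.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{measureThm}}\label{sec5}
The proof has three steps. We first compare $\mu_b$ with $\mu$. We then show that the integral of $\mu$ along $b(z)$ is an approximate adjoint solution of the Dirichlet problem. Finally we test it with two truncations of a Green potential. Fix $z\in\p\Omega$ and use the coordinates of Section \ref{sec3}. No constant depends on $z$.

\begin{lemma}\label{trace}
For $0<r\le2\diam\Omega$ we have $\mu(B_r)\approx r\mu_b(\Delta_r)$. Consequently $\mu_b$ is doubling, and for $0<h\le R\le\diam\Omega$,
\begin{equation}\label{strip}
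\mu(B_R\cap\{\delta\le h\})\le Nh\,\mu_b(\Delta_R).
\end{equation}
In particular, $\mu(\p\Omega)=0$.
\end{lemma}
\begin{proof}
Let $r\le\bar r$ and $\Psi(x)=1-x_d/r-|x'|^2/r^2$. Then $\Psi\ge1/2$ in $B_{r/4}$. Since $x_d\ge-K|x'|$ in $\Omega_{R_0}$, the set $\Omega_{R_0}\cap\{\Psi\ge0\}$ lies in $B_{N(K)r}$. On this set,
$$
\Psi\le N,\qquad |D\Psi|\approx r^{-1},\qquad |L\Psi|\le Nr^{-2}.
$$
At its boundary points $|b-e|\le\varrho(N(K)r)$, so $-b\cdot D\Psi\approx r^{-1}$ if $\bar r$ is small.

Let $\varphi=\Psi_+^k$ in $\Omega_{R_0}$ and $\varphi=0$ in the rest of $\cl$. For a large fixed $k\ge3$,
$$
L\varphi=k\Psi_+^{k-2}\big((k-1)a_{ij}D_i\Psi D_j\Psi+\Psi L\Psi\big)\approx r^{-2}\Psi_+^{k-2},\qquad -b\cdot D\varphi\approx r^{-1}\Psi_+^{k-1}
$$
in $\Omega_{R_0}$ and on $\Delta_{R_0}$, respectively. Thus \eqref{bar} gives
$$
r\mu_b(\Delta_{r/4})\le N\mu(B_{Nr}),\qquad \mu(B_{r/4})\le Nr\mu_b(\Delta_{Nr}).
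$$
With \eqref{doubling}, this proves the first assertion for small $r$. For the other $r$ both sides are comparable to $1$.

For \eqref{strip}, take a maximal $h$-separated set $\{z_j\}\subset\Delta_{2R}$. The balls $B_{2h}(z_j)$ cover $\Omega_R\cap\{\delta\le h\}$, and $\mu(B_{2h}(z_j))\le Nh\mu_b(\Delta_{h/2}(z_j))$. The sets $\Delta_{h/2}(z_j)$ are disjoint subsets of $\Delta_{3R}$. Summing in $j$ finishes the proof.
\end{proof}

Define a measure $V$ on $\Omega\cap B_{2\bar r}$ by
$$
\int F\,dV=\int_{\Omega_{R_0}}\int_0^\infty F(x+se)\,ds\,d\mu(x),
$$
where $F$ is extended by zero. Let $h\le R\le\bar r$. By \eqref{geom} and \eqref{strip},
$$
V(B_R\cap\{\delta\le h\})\le Nh^2\mu_b(\Delta_R).
$$
Summing over dyadic $h$, we obtain the Hardy type bound
\begin{equation}\label{hardy}
\int_{\Omega\cap B_R}\Big(\frac\delta R\Big)^\beta\frac{dV}{\delta^2}\le N(\beta)\mu_b(\Delta_R),\qquad \beta>0.
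\end{equation}
In the other direction, for $0<\eta\le\kappa$ and $s\le\bar r$, Lemma \ref{trace} gives
\begin{equation}\label{Vlow}
V(B_{\eta s}(A_s))\ge\eta s\,\mu(B_{\eta s/2})\ge c(\eta)s^2\mu_b(\Delta_s).
\end{equation}

The next lemma is the key estimate. Given $r_0>0$, set
$$
r_k=2^kr_0,\qquad U_0=\Omega\cap B_{r_0},\qquad U_k=\Omega\cap(B_{r_k}\setminus B_{r_{k-1}}),\quad k\ge1.
$$
\begin{lemma}\label{key}
Let $r_n\le\bar r$ and $\beta\in(0,1)$. Suppose that $v\in C(\cl)\cap C^2(\Omega)$ vanishes on $\p\Omega$ and outside $B_{r_n}$, and that for some numbers $M_k$,
\begin{equation}\label{hyp}
\delta|Dv|+\delta^2|D^2v|\le M_k(\delta/r_k)^\beta\quad\text{in }U_k,\quad 0\le k\le n.
\end{equation}
Then
$$
\Big|\int L_0v\,dV\Big|\le N(\beta)\sum_{k=0}^n\varrho(r_k)M_k\,\mu_b(\Delta_{r_k}).
$$
\end{lemma}
\begin{proof}
By \eqref{hardy}, $L_0v$ is $V$-integrable. Extend $v$ from $\Omega\cap B_{r_n}$ by zero to $\{x_d>\psi(x')\}$. For $\epsi>0$ put
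$$
\varphi_\epsi(x)=\int_\epsi^\infty v(x+se)\,ds,\qquad x\in\Omega_{R_0}.
$$
By \eqref{geom}, $\varphi_\epsi$ vanishes outside $B_{Nr_n}\subset B_{R_0/2}$. We extend it by zero to the rest of $\cl$. It is the restriction of a function that is $C^2$ near $\cl$, so \eqref{bar} applies. With $y=x+se$,
\begin{align*}
L\varphi_\epsi(x)&=\int_\epsi^\infty(L_0v)(y)\,ds+\int_\epsi^\infty\Big[\big(a_{ij}(x)-a_{ij}(y)\big)D_{ij}v(y)+a_i(x)D_iv(y)\Big]ds,\\
b\cdot D\varphi_\epsi(x)&=-v(x+\epsi e)+\int_\epsi^\infty(b(x)-e)\cdot Dv(y)\,ds.
\end{align*}

If $y\in U_k$, then $s\le Nr_k$ and $\delta(y)\le r_k\le\varrho(r_k)$. So the expression in square brackets is bounded by
$$
N\varrho(r_k)M_k\big(\delta(y)/r_k\big)^\beta\delta(y)^{-2}.
$$
By \eqref{hardy}, its contribution to \eqref{bar} from $y\in U_k$ is at most $N\varrho(r_k)M_k\mu_b(\Delta_{r_k})$.

Next let $x\in\p\Omega$, $y\in U_k$, and $h/2<\delta(y)\le h$, where $h=2^{-l}r_k$ and $l\ge0$. By \eqref{geom}, $x\in\Delta_{Nr_k}$ and $s\le Nh$. Also $|b(x)-e|\le N\varrho(r_k)$. The contribution of such pairs $(x,s)$ to the $\mu_b$-integral of the last term is therefore at most
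$$
N\varrho(r_k)\cdot h\cdot M_k(h/r_k)^\beta h^{-1}\cdot\mu_b(\Delta_{r_k}).
$$
The sum over $l$ is again at most $N\varrho(r_k)M_k\mu_b(\Delta_{r_k})$.

Finally, $v(x+\epsi e)\to0$ uniformly on $\Delta_{R_0}$. We let $\epsi\to0$ in \eqref{bar}.
\end{proof}

We use three known facts about $L_0$, whose coefficients we extend to $\bR^d$.
\begin{enumerate}
\item[(i)] \emph{Weak Harnack inequality} \cite{CC}. Let $v\ge0$ and $L_0v\le F$ in $B_{2s}(x)$ in the viscosity sense, where $F\ge0$ is a constant. Then, for some $p_0>0$, the $L_{p_0}$ mean of $v$ over $B_s(x)$ is at most $N(\inf_{B_s(x)}v+s^2F)$.
\item[(ii)] \emph{Carleson, boundary H\"older, and boundary Harnack estimates} \cite{Ba,FGMS}. Let $s\le\bar r$. Let $v_1,v_2$ be positive solutions of $L_0v=0$ in $\Omega\cap B_{N(K)s}$ that vanish continuously on $\Delta_{N(K)s}$. Then, for a constant $\beta\in(0,1)$,
$$
v_1\le N(\delta/s)^\beta v_1(A_s),\qquad v_1/v_2\approx v_1(A_s)/v_2(A_s)\qquad\text{in }\Omega\cap B_s.
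$$
The same holds at every boundary point.
\item[(iii)] \emph{Interior estimate under the Dini condition} (see, e.g., \cite{DK}). If $L_0v=f$ in $B=B_s(x)$ with $f\in C^1$, then $v\in C^2(B)$ and
$$
s|Dv(x)|+s^2|D^2v(x)|\le N\sup_B\big(|v|+s^2|f|+s^3|Df|\big).
$$
\end{enumerate}

\begin{lemma}\label{pot}
Let $h\le2\diam\Omega$. Let $w\in C(\cl)\cap W^2_{2d,\mathrm{loc}}(\Omega)$ solve $L_0w=-f$ with $w=0$ on $\p\Omega$. If $0\le f\le h^{-2}1_{\{\delta\le2h\}}$, then $0\le w\le N$.
\end{lemma}
\begin{proof}
By the maximum principle, $w\ge0$ and $M=\max w$ is attained at a point $x$ with $\delta(x)\le2h$. Extend $w$ by zero. Then $L_0(M-w)\le h^{-2}$ in $\bR^d$ in the viscosity sense, and $M-w=M$ on a ball of radius $ch$ in $B_{3h}(x)$. Since $M-w$ vanishes at $x$, (i) gives $cM\le N$.
\end{proof}

Fix $\zeta\in C_c^\infty(B_1)$ with $0\le\zeta\le1$ and $\zeta=1$ in $B_{1/2}$. For small $r$, let $w$ solve
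$$
L_0w=-f\ \text{ in }\Omega,\qquad w=0\ \text{ on }\p\Omega,\qquad f(x)=r^{-2}\zeta\Big(\frac{x-A_r}{\kappa r}\Big).
$$
From now on we take
$$
r_0=\Lambda_1r,\qquad M_k=\sup_{\Omega\setminus B_{r_k}}w,\qquad T_k=M_k\,\mu_b(\Delta_{r_k}).
$$
The Harnack chains used below at the scale $r_k$ stay at distance at least $cr_k$ from $\p\Omega$. We fix $\Lambda_1\ge16$ so large that they do not meet $\supp f$.

\begin{lemma}\label{w}
The following hold as long as $r_k\le\bar r$.
\begin{enumerate}
\item[(a)] $M_0\approx1$, $M_k\approx w(A_{r_k})$, and $cM_k\le M_{k+1}\le(1-c)M_k$.
\item[(b)] In $U_k$ we have $w+\delta|Dw|+\delta^2|D^2w|\le NM_k(\delta/r_k)^\beta$ and $\delta|Dw|\le Nw$.
\item[(c)] $w(x_0)\approx\omega(\Delta_r)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Lemma \ref{pot} gives $w\le N$. Comparison with a paraboloid in $B_{\kappa r/2}(A_r)$ gives $w\ge c$ in $B_{\kappa r/4}(A_r)$. Since $w$ is a supersolution, (i) shows that
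\begin{equation}\label{wlow}
w(y)\ge c\qquad\text{if }|y|\le Nr\text{ and }\delta(y)\ge cr.
\end{equation}
Hence $M_0\approx1$.

By (ii) and Harnack chains, $w\le Nw(A_{r_k})$ on $\Omega\cap\p B_{r_k}$. By the maximum principle and the Harnack inequality,
$$
M_k\le Nw(A_{r_k})\le Nw(A_{r_{k+1}})\le NM_{k+1}.
$$
Extend $w$ by zero. Then $M_k-w$ is a nonnegative supersolution in the annulus $r_k<|x|<4r_k$, and it equals $M_k$ in $B_{\kappa r_k}(-A_{2r_k})$. By (i), it is at least $cM_k$ on $\p B_{2r_k}$. So $M_{k+1}\le(1-c)M_k$.

(b) Let $y\in U_k$. By (a), $w\le NM_k$ in $\Omega_{r_k/8}(y)$. Together with (ii), this gives the bound for $w$ near $y$. The bounds for the derivatives follow from (iii). If $f=0$ in $B_{\delta(y)/2}(y)$, then (iii) and the Harnack inequality give $\delta|Dw|\le Nw$ at $y$. Otherwise $\delta(y)\approx r$ and $|y|\le Nr$, and we use \eqref{wlow}.

(c) Let $\omega^x$ be the harmonic measure with pole $x$. The function $x\mapsto\omega^x(\Delta_r)$ is a positive solution that vanishes continuously on $\p\Omega\setminus\overline{\Delta_r}$. By (ii) applied to $1-\omega^x(\Delta_r)$ and the Harnack inequality, it is comparable to $1$ at $A_{r_0}$. The same is true of $w$. By (ii) and Harnack chains, the two functions are comparable on $\Omega\cap\p B_{r_0}$. By the maximum principle they are comparable at $x_0$.
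\end{proof}

\begin{lemma}\label{two}
Let $n\ge1$, $r_{n+1}\le\bar r$, and $E_n=\sum_{k=0}^n\varrho(r_k)T_k$. Then
\begin{equation}\label{twoineq}
T_0\le N(T_n+E_n),\qquad T_n\le N(T_0+E_n).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{hardy}, \eqref{Vlow}, and $M_0\approx1$, we have $\int f\,dV\approx\mu_b(\Delta_r)\approx T_0$.

For the first inequality, take a standard cutoff $\chi\in C_c^\infty(B_{r_n})$ with $\chi=1$ in $B_{r_{n-1}}$. By Lemma \ref{w}(b), $v=\chi w$ satisfies \eqref{hyp} with $NM_k$ in place of $M_k$, and
$$
|L_0v+f|\le NM_n(\delta/r_n)^\beta\delta^{-2}1_{U_n}.
$$
Lemma \ref{key} and \eqref{hardy} give $\int f\,dV\le N(T_n+E_n)$.

The cutoff terms above have no sign, so for the second inequality we truncate the values of $w$ instead. Fix a smooth convex function $\Theta_0$ such that $\Theta_0=0$ on $(-\infty,1]$, $\Theta_0'=1$ on $[3,\infty)$, and $\Theta_0''>0$ on $(1,3)$. Put
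$$
\tau=M_n,\qquad \Theta(s)=\tau\Theta_0(s/\tau),\qquad v=\Theta(w).
$$
Then $v$ vanishes on $\p\Omega$ and outside $B_{r_n}$. Since $w\Theta''(w)\le N$ and $\delta|Dw|\le Nw$, we have $\delta^2\Theta''(w)|Dw|^2\le N\delta|Dw|$. So $v$ also satisfies \eqref{hyp} with $NM_k$ in place of $M_k$. We have
$$
L_0v=\Theta''(w)a_{ij}D_iwD_jw-\Theta'(w)f,\qquad 0\le\Theta'\le1,
$$
and Lemma \ref{key} gives
\begin{equation}\label{convex}
\int\Theta''(w)|Dw|^2\,dV\le N(T_0+E_n).
\end{equation}

We now bound the left-hand side from below. By Lemma \ref{w}(a), there is a constant integer $j$ such that $w(A_{r_{n-j}})\ge3\tau$ if $n\ge j$. If $n<j$, then $T_n\le NT_0$ by doubling, so we assume $n\ge j$. Since $w(A_{r_n})\le\tau$, the mean value theorem provides $s\in[r_{n-j},r_n]$ with
$$
3\tau/2\le w(A_s)\le5\tau/2,\qquad |Dw(A_s)|\ge\tau/r_n.
$$
By Lemma \ref{w}, $r_n|Dw|+r_n^2|D^2w|\le N\tau$ in $B_{\kappa s}(A_s)$. Hence $\Theta''(w)|Dw|^2\ge c\tau/r_n^2$ in $B_{\eta s}(A_s)$ for a small constant $\eta$. By \eqref{Vlow}, the left-hand side of \eqref{convex} is at least $c\tau\mu_b(\Delta_{r_n})=cT_n$.
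\end{proof}

\begin{proof}[Proof of Theorem \ref{measureThm}]
Uniqueness is part of Proposition \ref{gauss}, and $\mu(\p\Omega)=0$ is part of Lemma \ref{trace}. Let $N_1\ge1$ be the constant in \eqref{twoineq}. By \eqref{dini}, we can choose $R_*\le\bar r/2$, independently of $r$, so that
$$
\sum_{r_k\le R_*}\varrho(r_k)\le2\int_0^{2R_*}\frac{\varrho(s)}s\,ds\le\frac1{4N_1^2}.
$$
Let $r$ be so small that $r_1\le R_*$, and let $n$ be the largest integer with $r_n\le R_*$. Put $T=\max_{k\le n}T_k$. The second inequality in \eqref{twoineq}, used for each index up to $n$, gives $T\le N_1T_0+T/4$. So $T\le2N_1T_0$. The first inequality then gives $T_0\le N_1T_n+T_0/2$. Therefore $T_0\approx T_n$.

Since $r_n\approx1$, we have $\mu_b(\Delta_{r_n})\approx1$. Also $w(x_0)\le M_n$, while Lemma \ref{w}(a) and (i) give $w(x_0)\ge cM_n$. By Lemma \ref{w}(c),
$$
\mu_b(\Delta_r(z))\approx T_0\approx T_n\approx w(x_0)\approx\omega(\Delta_r(z)).
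$$
This holds for all $z\in\p\Omega$ and all small $r$. By the differentiation theorem for Radon measures, $c\,\omega\le\mu_b\le N\omega$.

By \eqref{bar}, $\int L\varphi\,d\mu=0$ for $\varphi\in C_c^\infty(\Omega)$. Under \eqref{ell} and \eqref{dini}, a nonnegative measure with this property in a unit ball has a continuous density, which satisfies the Harnack inequality in the concentric ball of radius $1/8$; see \cite{BKR,BS} and \cite[Theorem 3.1]{BRS}. After scaling, we find that $\mu$ has a continuous density $m$ in $\Omega$, and $m\approx m(y)$ in $B_{\delta(y)/8}(y)$.

Let $z$ be a boundary point nearest to $y$. For $\delta(y)\le s\le1+2\diam\Omega$, doubling and Lemma \ref{trace} give
$$
\mu(B_s(y))\approx\mu(B_s(z))\approx s\,\omega(\Delta_s(z))\approx s^dW(y,s).
$$
Taking $s=\delta(y)$, we conclude that $m(y)\approx W(y,0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
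For $s\le\delta(y)$ we have $\mu(B_s(y))\approx s^dm(y)$. Together with the last display, this gives
\begin{equation}\label{vol}
\mu(B_s(y))\approx s^dW(y,s),\qquad 0<s\le1+2\diam\Omega.
\end{equation}
Set $p(t,x,y)=q(t,x,y)m(y)$. The theorem follows from Proposition \ref{gauss}, Theorem \ref{measureThm}, and \eqref{vol}.
\end{proof}

\section{Application: Green Function and Hitting of Boundary Points}\label{sec6}
Let $\mathcal G(x,y)=\int_0^\infty e^{-t}p(t,x,y)\,dt$. This is the Green function of $1-L$ with the boundary condition $b\cdot Du=0$.

\begin{corollary}\label{green}
For $x\in\cl$ and a.e.\ $y\in\Omega$,
$$
\mathcal G(x,y)\approx W(y,0)\int_{|x-y|}^{2\diam\Omega}\frac{ds}{s^{d-1}W(y,s)}.
$$
In particular, the Green functions of any two Dini continuous oblique fields are comparable.
\end{corollary}
\begin{proof}
Put $R=|x-y|$ and integrate \eqref{q} in $t$. By \eqref{doubling}, the times $t\le\min\{R^2,1\}$ contribute at most $NR^2/\mu(B_R(y))$. For $t\ge R^2$ the Gaussian factors are comparable to $1$, and the times $t\ge1$ contribute a quantity comparable to $1$. Hence
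\begin{equation}\label{green2}
\mathcal G(x,y)\approx m(y)\int_R^{2\diam\Omega}\frac{s\,ds}{\mu(B_s(y))}.
\end{equation}
Now use \eqref{vol} and Theorem \ref{measureThm}.
\end{proof}

Let $X$ be the Feller process with the semigroup $P_t$. By \eqref{q}, it has continuous paths.

\begin{corollary}
Let $z\in\p\Omega$ and $x\in\cl\setminus\{z\}$. The process $X$ started at $x$ hits $z$ with positive probability if and only if
$$
\int_0^1\frac{ds}{\omega(\Delta_s(z))}<\infty.
$$
\end{corollary}
\begin{proof}
Put $\Gamma(r)=\int_r^{2\diam\Omega}\omega(\Delta_s(z))^{-1}ds$. For $\epsi<|x-z|$, let $\tau_\epsi$ be the hitting time of $\overline{B_\epsi(z)}$. Take a continuous $f\ge0$ supported in $B_{\epsi/2}(z)$ with $\int f\,d\mu=1$. By \eqref{green2}, Lemma \ref{trace}, and Theorem \ref{measureThm}, we have $R_1f\approx\Gamma(|\cdot-z|)$ outside $B_\epsi(z)$. The strong Markov property gives $R_1f(x)=E_x[e^{-\tau_\epsi}R_1f(X_{\tau_\epsi})]$. Therefore
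$$
E_xe^{-\tau_\epsi}\approx\Gamma(|x-z|)/\Gamma(\epsi).
$$
As $\epsi\to0$, $\tau_\epsi$ increases to the hitting time of $z$.
\end{proof}
For the Laplacian at a planar corner of opening $\xi$, we have $\omega(\Delta_s)\approx s^{\pi/\xi}$, so the corner is hit exactly when $\xi>\pi$. For constant $b$ this agrees with \cite{VW}.

\appendix
\section{Solvability of the Elliptic Problem}
\begin{proof}[Proof of Proposition \ref{solv}]
Uniqueness and a bound for $\|u\|_\infty$ follow from Lemma \ref{mp}. For existence we prove an a priori estimate and then approximate.

\emph{Step 1: decay of second derivatives.} Assume in addition that $\p\Omega$ is smooth and $u\in C^2(\cl)$. Let $\|\cdot\|_{*,B}$ denote the $L_{2d}$ mean over a ball $B$. Let $h$ range over the integer powers of $2$ not exceeding $2\diam\Omega$. Put
\begin{gather*}
\Phi(h)=\sup_{h/2<\delta(x)\le h}\delta(x)\|D^2u\|_{*,B_{\delta(x)/4}(x)},\\
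J=\|Du\|_\infty+\sum_h\Phi(h)+\|L_0u\|_\infty+[g]_\varrho<\infty.
\end{gather*}
With $\beta$ from (ii), define
$$
\tilde\varrho(s)=s^\beta\Big(1+\int_s^1\varrho(t)t^{-1-\beta}\,dt\Big),\qquad 0<s\le1.
$$
Then $\tilde\varrho$ satisfies the Dini condition, $\varrho\le N\tilde\varrho$, $\tilde\varrho(s/2)\approx\tilde\varrho(s)$, and $s^{-\beta}\tilde\varrho(s)$ is nonincreasing. We claim that
\begin{equation}\label{claim}
\Phi(h)\le N\tilde\varrho(h)J,\qquad h\le\bar r.
\end{equation}

Fix $z\in\p\Omega$, use the adapted coordinates, and let $L_z=a_{ij}(z)D_{ij}$. We mollify at the scale of a regularized distance, as in \cite[Section 4]{DL}. Take $\vartheta\in C^\infty(\Omega)$ with $c\delta\le\vartheta\le\delta/8$ and $|D^k\vartheta|\le N\delta^{1-k}$ for $k\le3$; see \cite[Chapter VI]{St}. Take an even function $\zeta\in C_c^\infty(B_1)$ with integral $1$ that is radial in the coordinates in which $L_z$ is the Laplacian. Set
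$$
\tilde u(x)=\int u(x+\vartheta(x)y)\zeta(y)\,dy,\qquad v=D_d\tilde u-g(z).
$$
Since $\int y\zeta(y)\,dy=0$, the gradient $D\tilde u$ extends continuously to $\cl$ and equals $Du$ on $\p\Omega$. Hence
\begin{equation}\label{A1}
|v(x)|\le\varrho(|x|)J\qquad\text{on }\p\Omega.
\end{equation}

Let $x\in\Omega$ with $h/2<\delta(x)\le h$. In $B=B_{\delta(x)/2}(x)$ write $u=H+E$, where $L_zH=0$ and $E=0$ on $\p B$. In $B$ we have $|L_zu|\le\|L_0u\|_\infty+N\varrho(|x|)|D^2u|$. Also $\delta(x)\le\sqrt h\,\varrho(|x|)$. The $W^2_{2d}$ estimate in a ball gives
\begin{equation}\label{A2}
h^{-1}\sup_B|E|+h\|D^2E\|_{*,B}\le N\varrho(|x|)\Psi(h),
\end{equation}
where
$$
\Psi(h)=\sqrt h\,\|L_0u\|_\infty+\sum_{h/4\le h'\le4h}\Phi(h'),\qquad \sum_h\Psi(h)\le NJ.
$$
By the mean value property, the mollification leaves $H$ unchanged. So in $B'=B_{\delta(x)/4}(x)$ we have $\tilde u=H+\tilde E$, and $|D^k\tilde E|\le Nh^{-k}\sup_B|E|$ for $k\le3$. Since $D_dH-g(z)$ is $L_z$-harmonic, it follows that
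\begin{align}
|L_zv(x)|&\le Nh^{-2}\varrho(|x|)\Psi(h),\label{A3}\\
|D^2v(x)|&\le Nh^{-2}\big(\sup_{B'}|v|+\varrho(|x|)J\big).\label{A4}
\end{align}

We regard $v$ as the solution of a Dirichlet problem for $L_z$ in $\Omega$, with data bounded by \eqref{A1} and \eqref{A3}. Given $s\le1$, use a partition of unity to split the data into a part supported in $B_{2s}$ and parts supported in annuli $R/2\le|x|\le2R$, where $R=2^ls$, $l\ge1$. We apply the maximum principle and Lemma \ref{pot}, the latter for $L_z$ and for each $h$. The first part contributes at most $N\varrho(s)J$ to $|v|$, and the part at scale $R$ contributes at most $N\varrho(R)J$. In $\Omega_s$, the boundary H\"older estimate improves the latter bound by the factor $(s/R)^\beta$. Summing, we get
\begin{equation}\label{A5}
|v|\le N\tilde\varrho(s)J\qquad\text{in }\Omega_s.
\end{equation}

Now let $h/2<\delta(x)\le h\le\bar r$, and choose $z$ to be a boundary point nearest to $x$. For $y\in B'$ and $0\le s\le\bar r$, \eqref{geom} shows that $\delta(y+se)\approx|y+se|\approx h+s$. By \eqref{A4} and \eqref{A5},
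\begin{align*}
|D^2\tilde u(y)|&\le|D^2\tilde u(y+\bar re)|+\int_0^{\bar r}|D^2v(y+se)|\,ds\\
&\le NJ+NJ\int_0^{\bar r}\frac{\tilde\varrho(h+s)}{(h+s)^2}\,ds\le NJ\,\frac{\tilde\varrho(h)}h.
\end{align*}
Since $u=\tilde u+E-\tilde E$ in $B'$, this and \eqref{A2} prove \eqref{claim}.

\emph{Step 2: the gradient estimate.} By Morrey's inequality, the oscillation of $Du$ over $B'$ is at most $N\Phi(h)$. Summing along Harnack chains, we find for small $h_0$ that
$$
\|Du\|_\infty\le\sup_{\delta\ge h_0}|Du|+N\sum_{h\le Nh_0}\Phi(h).
$$
The interior $W^2_{2d}$ estimate controls $\sup_{\delta\ge h_0}|Du|$ and $\Phi(h)$ for $h\ge h_0$. Also $|L_0u|\le|Lu|+N|Du|$. Hence \eqref{claim} gives
$$
J\le N(h_0)\big(\|u\|_\infty+\|Lu\|_\infty+[g]_\varrho\big)+NJ\sum_{h\le Nh_0}\tilde\varrho(h).
$$
We choose $h_0$ so that the last term is at most $J/2$. This bounds $J$ in terms of the data. By \eqref{claim}, Morrey's inequality, and the same chains, $Du$ also has a modulus of continuity on $\cl$ that depends only on the data. The smoothness of $\p\Omega$ and the connectedness of $\Omega$ do not enter these bounds.

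\emph{Step 3: approximation.} Extend $a_{ij},a_i,b,f,g$ to $\bR^d$ by the Whitney construction, mollify them at scale $\epsi$, and normalize the field near $\p\Omega$. This preserves \eqref{ell}, and it preserves \eqref{dini} and $[g]_\varrho$ up to a constant factor. Let $\Omega^\epsi=\{\eta_\epsi*1_\Omega>1/2\}$, whose boundary lies within distance $\epsi$ of $\p\Omega$.

Let $z\in\p\Omega$ and $|\xi-b(z)|\le1/(2K)$. By \eqref{moll}, $\xi\cdot D(\eta_\epsi*1_\Omega)\ge0$ in $B_{R_0/2}(z)$, with strict inequality where $0<\eta_\epsi*1_\Omega<1$. Hence for small $\epsi$ the set $\Omega^\epsi$ is smooth, and the mollified field is oblique on its boundary with uniform constants.

The regularized problems have classical solutions $u^\epsi$ by \cite[Section 6.7]{GT}. By Lemma \ref{mp} and Step 2, $u^\epsi$ and $Du^\epsi$ are uniformly bounded and equicontinuous on $\overline{\Omega^\epsi}$. The functions $u^\epsi$ are also bounded in $W^2_{2d,\mathrm{loc}}(\Omega)$. A subsequence converges to a solution $u$ of $\lambda u-Lu=f$. The equicontinuity gives $u\in C^1(\cl)$ and $b\cdot Du=g$ on $\p\Omega$.
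\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} R. F. Bass and P. Hsu, \emph{Some potential theory for reflecting Brownian motion in H\"older and Lipschitz domains}, Ann. Probab. 19 (1991), 486--508.

\bibitem{Ba} P. Bauman, \emph{Positive solutions of elliptic equations in nondivergence form and their adjoints}, Ark. Mat. 22 (1984), 153--173.

\bibitem{BKR} V. I. Bogachev, N. V. Krylov, and M. R\"ockner, \emph{On regularity of transition probabilities and invariant measures of singular diffusions under minimal conditions}, Comm. Partial Differential Equations 26 (2001), 2037--2080.

\bibitem{BRS} V. I. Bogachev, M. R\"ockner, and S. V. Shaposhnikov, \emph{Zvonkin's transform and the regularity of solutions to double divergence form elliptic equations}, arXiv:2203.01000.

\bibitem{BS} V. I. Bogachev and S. V. Shaposhnikov, \emph{Integrability and continuity of solutions to double divergence form equations}, Ann. Mat. Pura Appl. 196 (2017), 1609--1635.

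\bibitem{Bo} K. Bogdan, \emph{Sharp estimates for the Green function in Lipschitz domains}, J. Math. Anal. Appl. 243 (2000), 326--337.

\bibitem{BCMR} K. Burdzy, Z.-Q. Chen, D. Marshall, and K. Ramanan, \emph{Obliquely reflected Brownian motion in nonsmooth planar domains}, Ann. Probab. 45 (2017), 2971--3037.

\bibitem{CC} L. Caffarelli and X. Cabr\'e, \emph{Fully Nonlinear Elliptic Equations}, Amer. Math. Soc., 1995.

\bibitem{CFMS} L. Caffarelli, E. Fabes, S. Mortola, and S. Salsa, \emph{Boundary behavior of nonnegative solutions of elliptic operators in divergence form}, Indiana Univ. Math. J. 30 (1981), 621--640.

\bibitem{Da} B. E. J. Dahlberg, \emph{Estimates of harmonic measure}, Arch. Rational Mech. Anal. 65 (1977), 275--288.

\bibitem{DK} H. Dong and S. Kim, \emph{On $C^1$, $C^2$, and weak type-$(1,1)$ estimates for linear elliptic operators}, Comm. Partial Differential Equations 42 (2017), 417--435.

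\bibitem{DL} H. Dong and Z. Li, \emph{On the $W^2_p$ estimate for oblique derivative problem in Lipschitz domains}, Int. Math. Res. Not. (2022), 3602--3635.

\bibitem{Es} L. Escauriaza, \emph{Bounds for the fundamental solution of elliptic and parabolic equations in nondivergence form}, Comm. Partial Differential Equations 25 (2000), 821--845.

\bibitem{FGMS} E. Fabes, N. Garofalo, S. Mar\'in-Malave, and S. Salsa, \emph{Fatou theorems for some nonlinear elliptic equations}, Rev. Mat. Iberoamericana 4 (1988), 227--251.

\bibitem{GaSo} M. G. Garroni and V. A. Solonnikov, \emph{On parabolic oblique derivative problem with H\"older continuous coefficients}, Comm. Partial Differential Equations 9 (1984), 1323--1372.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{GS} P. Gyrya and L. Saloff-Coste, \emph{Neumann and Dirichlet heat kernels in inner uniform domains}, Ast\'erisque 336 (2011).

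\bibitem{HLS} J. M. Harrison, H. J. Landau, and L. A. Shepp, \emph{The stationary distribution of reflected Brownian motion in a planar region}, Ann. Probab. 13 (1985), 744--757.

\bibitem{KR} W. Kang and K. Ramanan, \emph{Characterization of stationary distributions of reflected diffusions}, Ann. Appl. Probab. 24 (2014), 1329--1374.

\bibitem{KN} V. Kozlov and A. Nazarov, \emph{Oblique derivative problem for non-divergence parabolic equations with discontinuous in time coefficients in a wedge}, arXiv:1507.08390.

\bibitem{KS} N. V. Krylov and M. V. Safonov, \emph{A certain property of solutions of parabolic equations with measurable coefficients}, Math. USSR-Izv. 16 (1981), 151--164.

\bibitem{L87} G. M. Lieberman, \emph{Oblique derivative problems in Lipschitz domains. I. Continuous boundary data}, Boll. Un. Mat. Ital. B (7) 1 (1987), 1185--1210.

\bibitem{L01} G. M. Lieberman, \emph{Pointwise estimates for oblique derivative problems in nonsmooth domains}, J. Differential Equations 173 (2001), 178--211.

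\bibitem{L02} G. M. Lieberman, \emph{Higher regularity for nonlinear oblique derivative problems in Lipschitz domains}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 1 (2002), 111--151.

\bibitem{Pi} J. Pipher, \emph{Oblique derivative problems for the Laplacian in Lipschitz domains}, Rev. Mat. Iberoamericana 3 (1987), 455--472.

\bibitem{Sa} M. V. Safonov, \emph{On the oblique derivative problem for second order elliptic equations}, Comm. Partial Differential Equations 20 (1995), 1349--1367.

\bibitem{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton Univ. Press, 1970.

\bibitem{VW} S. R. S. Varadhan and R. J. Williams, \emph{Brownian motion in a wedge with oblique reflection}, Comm. Pure Appl. Math. 38 (1985), 405--443.

\bibitem{Va} N. Th. Varopoulos, \emph{Gaussian estimates in Lipschitz domains}, Canad. J. Math. 55 (2003), 401--431.

\bibitem{Wa} L. Wang, \emph{On the regularity theory of fully nonlinear parabolic equations. I}, Comm. Pure Appl. Math. 45 (1992), 27--76.

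\bibitem{Wi} R. J. Williams, \emph{Recurrence classification and invariant measure for reflected Brownian motion in a wedge}, Ann. Probab. 13 (1985), 758--778.

\end{thebibliography}
\end{document}
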